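# The Exact Detection Boundary of Stand-Alone Backtests and Encompassing Tests for the Expected Shortfall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which errors in Expected Shortfall (ES) forecasts can be detected when no Value at Risk (VaR) forecast is supplied and no model is imposed. The boundary is a functional $\underline{\mathrm{ES}}$ between the VaR and the ES, computed from an ordinary differential equation. A single sequential test eventually rejects forecasts below it, for every stationary ergodic process. Against non-overlapping forecasts at or above it, no valid test has power beyond its level, at any sample size. The interval $[\underline{\mathrm{ES}},\mathrm{ES}]$ also consists exactly of the forecasts that are ideal for some larger information set, so ES forecasts within it cannot be ranked. For nonnegative losses and tail probability $\alpha$, we prove the sharp bound $\mathrm{ES}\le(2-\alpha)\,\underline{\mathrm{ES}}$. For tails with extreme value index $\xi\in(0,1)$, the ratio $\underline{\mathrm{ES}}/\mathrm{ES}$ tends to $(1-\xi)^{1-\xi}$ as $\alpha\to0$.

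*Keywords:* backtestability, forecast encompassing, e-values, partial identification, assortative matching

*JEL:* C12, C52, C58

## 1 Introduction

The Basel market risk rules base capital on the ES at the 2.5% level. The ES is not elicitable (Gneiting, 2011), but the pair of VaR and ES is (Fissler and Ziegel, 2016). Most evaluation methods therefore ask for both forecasts. Examples are the calibration tests of Nolde and Ziegel (2017), the e-backtests of Wang, Wang and Ziegel (2026), and the multi-step encompassing tests of Dimitriadis, Liu and Schnaitmann (2020). Such tests may reject because of the VaR forecast alone, and they cannot be run when only the ES is reported. Whether the ES can be tested on its own has been debated for more than a decade.

The existing answers point in opposite directions. On the negative side, the acceptance set of the ES is not closed under mixtures (Weber, 2006), and the ES has no exact backtest function (Acerbi and Szekely, 2017). No nonnegative statistic of a single loss and its ES forecast separates all correct forecasts from all understated ones (Wang, Wang and Ziegel, 2026, Proposition 3). On the positive side, stand-alone tests have been proposed by Moldenhauer and Pitera (2019), Dimitriadis and Schnaitmann (2021), Bayer and Dimitriadis (2022), and Wang and Yu (2026). These rely on iid structure or on a model for the unreported VaR. It has remained open what an arbitrary test, using the whole history, can detect without such assumptions.

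This article answers that question. Let $\underline{\mathrm{ES}}(F)$ be the smallest $e$ such that the loss distribution $F$ is a mixture of distributions whose ES is at most $e$. We compute this functional for every $F$ with finite mean (Theorem 1). For stationary ergodic data and non-overlapping forecasts, we then show that an incorrect forecast is detectable if and only if it falls below $\underline{\mathrm{ES}}$ with positive probability (Theorems 2 and 3). Understatements between $\underline{\mathrm{ES}}$ and the ES are invisible, and Theorem 4 gives sharp bounds on their size. They reach at least 10% of the ES for normal losses, and almost one half in the worst case for nonnegative losses.

The closest results are those of Wang, Wang and Ziegel (2026) and Wang and Yu (2026). We go beyond them in three respects. First, our impossibility result covers all tests and identifies all undetectable alternatives. Second, our test needs no model for the VaR, and it detects strictly more than counting the losses that exceed the ES forecast. Third, we obtain the sharp testable implication of ES forecast optimality under private information, which settles what a stand-alone encompassing test can decide.

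We use several known ideas. Testability is governed by convex hulls, as in the theorem of Le Cam and Kraft (Kraft, 1955; Larsson, Ruf and Ramdas, 2026). Decompositions into two-point laws appear in Anunrojwong, Iyer and Lingenbrink (2024). Kolotilin, Corrao and Wolitzky (2025) describe negative assortative signals by differential equations in a different persuasion problem, and Chen (2026) gives a linear program for ES preferences on finite state spaces. Hiding information in the fine digits of an observation follows Shah and Peters (2020). Splitting multi-step forecasts into interleaved sequences follows Henzi and Ziegel (2022).

Section 2 develops the theory, Section 3 measures the undetectable region, and Section 4 concludes. All proofs are in Appendix A.

## 2 Theory

### 2.1 Setup and Notation

We work with losses, that is, negative returns, and fix a tail probability $\alpha\in(0,1)$. Let $\mathcal P$ be the set of laws on $\mathbb R$ with finite mean, and let $F^{-1}$ be the left-continuous quantile function of $F$. Then
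$$\mathrm{VaR}(F)=F^{-1}(1-\alpha),\qquad \mathrm{ES}(F)=\frac1\alpha\int_{1-\alpha}^1F^{-1}(u)\,du .$$
Rockafellar and Uryasev (2002) show that
$$\mathrm{ES}(F)=\min_{z\in\mathbb R}\int g_z\,dF,\qquad g_z(x):=z+\frac{(x-z)_+}{\alpha},\tag{2.1}$$
and that the minimizers are the $(1-\alpha)$-quantiles of $F$. Hence the ES is concave under mixtures, and
$$|\mathrm{ES}(F)-\mathrm{ES}(G)|\le\alpha^{-1}\int|x|\,d|F-G|.\tag{2.2}$$

The tester observes $Z_t=(L_t,\hat e_t,X_t)\in\mathbb R^d$ for $t=0,1,\dots$. Here $L_t$ is a loss, $\hat e_t$ is an ES forecast for $L_{t+h}$, and $X_t$ contains any further data, such as rival forecasts. Let $\mathcal F_t=\sigma(Z_0,\dots,Z_t)$, and let $F_t$ be the conditional law of $L_{t+h}$ given $\mathcal F_t$. We assume throughout that $F_t\in\mathcal P$ almost surely.

The forecaster may know more than the tester. An *enlarged filtration* is a filtration $\mathcal G_t\supseteq\mathcal F_t$ on an extension of the probability space. We consider two hypotheses on the law of $Z$:

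- $\mathbb H_0^{=}$: $\ \hat e_t=\mathrm{ES}(F_t)$ almost surely for all $t$.
- $\mathbb H_0$: for some enlarged filtration, $\hat e_t\ge\mathrm{ES}(L_{t+h}\mid\mathcal G_t)$ almost surely for all $t$.

Both concern the ES alone, and $\mathbb H_0^{=}$ implies $\mathbb H_0$. We prove impossibility under the narrow hypothesis and validity under the wide one.

A *test* is a measurable function $D$ of the path of $Z$ with values in $[0,1]$, read as a rejection probability. This includes fixed-sample and sequential tests. It has *level* $\gamma$ under a hypothesis if $\mathbb E[D]\le\gamma$ for every law that satisfies the hypothesis.

### 2.2 The Backtestable Part of the ES

We call $F$ a *mixture* of the laws $G_\omega\in\mathcal P$ if $F=\int_0^1G_\omega\,d\omega$ for a measurable family $(G_\omega)$.

**Definition 1 (Backtestable part and blind zone).** For $F\in\mathcal P$, let
$$\underline{\mathrm{ES}}(F):=\inf\{e:\ F\text{ is a mixture of laws }G\text{ with }\mathrm{ES}(G)\le e\}.$$
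The interval $[\underline{\mathrm{ES}}(F),\mathrm{ES}(F)]$ is the *blind zone* of $F$.

**Definition 2 (Test functions).** Let $\mathcal L$ be the set of bounded, continuous, nondecreasing functions $\ell:\mathbb R\to[-1,\infty)$ such that $\int\ell\,dG\le0$ for all $G\in\mathcal P$ with $\mathrm{ES}(G)\le0$.

To compute $\underline{\mathrm{ES}}$, consider a law on two points $e+a$ and $e-b$, where $a,b>0$. Its ES equals $e$ when the lower point carries
$$c(a,b):=\kappa+\frac{a}{\alpha b},\qquad \kappa:=\frac{1-\alpha}{\alpha},$$
times the mass of the upper point. Each unit of probability above $e$ must thus be covered by $c(a,b)$ units below $e$. It turns out to be optimal to cover the largest losses with the largest gains.

Fix $F$ and $e$, let $L\sim F$, and put $p=\mathbb P(L>e)$ and $m=\mathbb P(L<e)$. Define
$$a(u)=F^{-1}(1-u)-e\quad(0<u<p),\qquad b(w)=\big(e-F^{-1}(w)\big)_+\quad(0<w<1).\tag{2.3}$$
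Set $b(w)=0$ for $w\ge1$ and $c(a,0)=\infty$. The mass $v(u)$ needed to cover the top $u$ of the distribution solves the *matching equation*
$$v(u)=\int_0^uc\big(a(s),b(v(s))\big)\,ds,\qquad 0\le u\le p.\tag{2.4}$$
As long as $v$ is finite, this reads
$$v'(u)=\frac{1-\alpha}{\alpha}+\frac{F^{-1}(1-u)-e}{\alpha\,\big(e-F^{-1}(v(u))\big)},\qquad v(0)=0 .$$
We always take the minimal solution with values in $[0,\infty]$. It is the increasing limit of the iterates $v_0(u)=\kappa u$ and $v_{n+1}(u)=\int_0^uc(a(s),b(v_n(s)))\,ds$.

**Theorem 1.** *For $F\in\mathcal P$ and $e\in\mathbb R$, the following are equivalent:*

1. *$e\ge\underline{\mathrm{ES}}(F)$.*
2. *$F$ is a mixture of laws with ES at most $e$.*
3. *$v(p)<\infty$.*
4. *$\int\ell(x-e)\,F(dx)\le0$ for all $\ell\in\mathcal L$.*

*Moreover, $\mathrm{VaR}(F)\le\underline{\mathrm{ES}}(F)\le\mathrm{ES}(F)$, and $F$ is a mixture of laws with ES exactly $e$ if and only if $e$ lies in the blind zone. The mixtures can be chosen jointly measurable in $(F,e,\omega)$.*

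The proof is constructive on both sides. If the matching succeeds, it yields the mixture. If it runs out of mass, it yields a function $\ell\in\mathcal L$ with positive mean under $F$.

### 2.3 The Detection Boundary

**Theorem 2.** *Let $h=1$, and let $\mathbb P$ be any law of $Z$.*

*(a) Suppose that $\hat e_t\ge\underline{\mathrm{ES}}(F_t)$ almost surely for all $t$. Then $\mathbb P$ satisfies $\mathbb H_0$. Moreover, $\mathbb E_{\mathbb P}[D]\le\gamma$ for every test $D$ of level $\gamma$ under $\mathbb H_0^{=}$.*

*(b) There is an enlarged filtration with $\hat e_t=\mathrm{ES}(L_{t+1}\mid\mathcal G_t)$ almost surely for all $t$ if and only if $\hat e_t$ lies in the blind zone of $F_t$ almost surely for all $t$.*

A bank that reports $\underline{\mathrm{ES}}(F_t)$ thus passes every valid stand-alone backtest with probability at least $1-\gamma$, however long it is monitored.

We now construct a test for the remaining alternatives. The elements of $\mathcal L$ extend continuously to $[-\infty,\infty]$. So $\{\ell\in\mathcal L:\ell\ge-1/2\}$ has a countable subset $\mathcal D$ that is dense in the supremum norm and closed under halving. Enumerate all triples $(k_i,A_i,\ell_i)$, $i\ge1$, where $k_i\ge0$ is an integer, $A_i\subseteq\mathbb R^{d(k_i+1)}$ is a finite union of rational boxes, and $\ell_i\in\mathcal D$. For $r=0,\dots,h-1$, let
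$$M_T^{i,r}=\prod_{\substack{k_i\le t\le T-h\\ t\equiv r\ (\mathrm{mod}\ h)}}\Big(1+\mathbf 1\{(Z_{t-k_i},\dots,Z_t)\in A_i\}\;\ell_i(L_{t+h}-\hat e_t)\Big).$$
The test rejects at the time
$$\tau=\inf\big\{T:\ M_T^{i,r}\ge h\,2^i/\gamma\text{ for some }i\le T\text{ and some }r\big\}.$$

**Theorem 3.** *Let $h\ge1$. Under $\mathbb H_0$, we have $\mathbb P(\tau<\infty)\le\gamma$. If $Z$ is stationary and ergodic and $\mathbb P(\hat e_t<\underline{\mathrm{ES}}(F_t))>0$ for some $t$, then $\tau<\infty$ almost surely. In that case $\tau=O(\log(1/\gamma))$ almost surely as $\gamma\to0$.*

For $h=1$, Theorems 2 and 3 classify all stationary ergodic processes. Either $\tau$ rejects with probability one, or no valid test has power beyond its level.

### 2.4 Regular Null Hypotheses and Encompassing Tests

The proof of Theorem 2 uses nonstationary null processes with discrete conditional laws. The literature usually excludes these by assuming stationarity, mixing, and bounded Lipschitz densities. The blind zone persists under such assumptions.

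**Proposition 1.** *Let $F\in\mathcal P$ have a strictly positive, bounded, Lipschitz density $f$. Then $\mathrm{VaR}(F)<\underline{\mathrm{ES}}(F)<\mathrm{ES}(F)$. For each $e$ in the interior of the blind zone, $f$ is a finite mixture $\sum_i\pi_if_i$ of densities with ES equal to $e$. Each ratio $f_i/f$ is smooth, Lipschitz, bounded, and bounded away from zero. Furthermore:*

*(a) Let $L_{t+1}=\mu_t+\sigma_tU_{t+1}$, where $\mu_t$ and $\sigma_t>0$ are $\mathcal F_t$-measurable and $U_{t+1}\sim F$ is independent of $\mathcal F_t$. Then $\mu_t+\sigma_te$ is the exact conditional ES for a forecaster who also observes a suitable iid signal with finitely many values.*

*(b) Let the losses be iid with law $F$, let $\hat e_t=e$, and let $D$ depend on finitely many losses. Then $\mathbb E[D]$ is at most the supremum of $\mathbb E_{\mathbb Q}[D]$ over the stationary, geometrically $\beta$-mixing Markov chains $\mathbb Q$ that satisfy $\mathbb H_0^{=}$ and have transition densities among the $f_i$.*

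Part (a) also applies to tests that are only asymptotically valid. If a test consistently detects the understated forecast $\mu_t+\sigma_te$ in a GARCH model, then it also rejects a correct, better informed forecast with probability tending to one. Bayer and Dimitriadis (2022) note that their strict test is biased when its quantile equation is misspecified. Part (a) shows that no correction can remove this bias in general while keeping the test consistent.

Now let two forecasts $\hat e_{1,t}$ and $\hat e_{2,t}$ be part of $Z_t$, and let $h=1$. Say that forecast $j$ *encompasses* its rival if $\hat e_{j,t}=\mathrm{ES}(L_{t+1}\mid\mathcal G_t)$ for all $t$ and some enlarged filtration. Since $\mathcal G_t$ contains the rival forecast, no combination of the two can then improve on forecast $j$. Theorem 2(b) gives the following.

**Corollary 1.** *The law of the data is compatible with forecast $j$ encompassing its rival if and only if $\hat e_{j,t}$ lies in the blind zone of $F_t$ almost surely for all $t$. If both forecasts do, the two directions of encompassing are observationally equivalent.*

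For example, take $\hat e_{1,t}=\mu_t+\sigma_te$ and $\hat e_{2,t}=\mu_t+\sigma_t\mathrm{ES}(F)$ in Proposition 1(a). Without the signal, forecast 2 is ideal and forecast 1 is too low. With the signal, forecast 1 is ideal for strictly more information. If both forecasters added their VaR forecasts, a strictly consistent joint loss would rank them in opposite orders in the two cases. The losses and ES forecasts have the same law in both.

### 2.5 Multi-Step Ahead and Aggregate Forecasts

Theorem 3 holds at every horizon, including overlapping aggregate forecasts. Theorem 2 covers $h$-day forecasts evaluated on non-overlapping windows: take $h$ days as one period and put the daily data into $X_t$. For overlapping windows we do not determine the exact boundary. We can show that overlap does not restore full backtestability.

**Proposition 2.** *Let the daily losses $r_t$ be iid standard normal, let $L_{t+h}=r_{t+1}+\dots+r_{t+h}$, and let the tester observe the daily losses. For every $h$, there is a constant forecast $e<\mathrm{ES}(L_{t+h})$ for which $\mathbb H_0$ holds.*

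## 3 The Size of the Blind Zone

**Theorem 4.** *Let $F\in\mathcal P$ have mean $\mu$.*

*(a) It holds that*
$$\mathrm{ES}(F)-\mu\le\frac{2-\alpha}{1-\alpha}\,\big(\underline{\mathrm{ES}}(F)-\mu\big).$$
*If $F$ is concentrated on $[0,\infty)$, then $\mathrm{ES}(F)\le(2-\alpha)\,\underline{\mathrm{ES}}(F)$. Both constants are best possible.*

*(b) If $1-F$ is regularly varying at infinity with index $-1/\xi$, where $0<\xi<1$, then as $\alpha\to0$,*
$$\frac{\underline{\mathrm{ES}}(F)}{\mathrm{VaR}(F)}\to(1-\xi)^{-\xi},\qquad \frac{\underline{\mathrm{ES}}(F)}{\mathrm{ES}(F)}\to(1-\xi)^{1-\xi}.$$

By part (a), stand-alone backtests can always enforce about half of the capital held against unexpected losses, and in general no more. By part (b), they see only the fraction $\xi$ of the logarithmic gap between the VaR and the ES. For Student $t$ tails with four degrees of freedom, about 19% of the ES is invisible in the limit.

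For normal losses, a simpler matching gives a bound that can be checked by hand. Let $R$ be the law of $L$ given $L>e$, with mean $e+\bar a$. Taking $z=e-y$ in (2.1) shows that the law proportional to $\delta_{e-y}+\theta R$ has ES at most $e$ whenever $\theta\le1/c(\bar a,y)$. Hence
$$\mathbb E\big[1/c\big(\bar a,(e-L)_+\big)\big]\ge p\quad\text{implies}\quad \underline{\mathrm{ES}}(F)\le e.$$
Let $F$ be standard normal, $\alpha=0.025$ and $e=2.1$, so that $p\approx0.01786$ and $\bar a\approx0.362$. Bound the integrand below by its values at the right endpoints of $(-\infty,0]$, $(0,1]$ and $(1,1.5]$. This gives
$$0.025\,(0.5\cdot0.871+0.341\cdot0.766+0.091\cdot0.633)>0.0188>p .$$
Thus $1.96<\underline{\mathrm{ES}}\le2.10$, whereas $\mathrm{ES}\approx2.34$.

## 4 Conclusion

Without a model, the ES can be backtested on its own down from the level $\underline{\mathrm{ES}}$, and nowhere above it. Given a correct VaR forecast, any understatement of the ES can be tested (Wang, Wang and Ziegel, 2026). The blind zone is therefore the price of not reporting the VaR. Stand-alone tests that are consistent inside it owe this to their model assumptions.

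Three questions remain open. Shape restrictions on the conditional laws, such as unimodality, may shrink the blind zone. The exact boundary for overlapping windows is unknown. Finally, the test of Theorem 3 is built for universal consistency, and we have not studied its power in samples of regulatory length.

## Appendix A: Proofs

**Lemma 1.** *Let $\phi,\psi:(0,\infty)\to[0,\infty)$ be Borel functions such that $\phi(x)\le c(x,y)\psi(y)$ for all $x,y>0$. Suppose that $\psi$ is nondecreasing and $\psi(y)/y$ is nonincreasing. Define $\ell(x)=\phi(x)$ for $x>0$, $\ell(0)=0$, and $\ell(x)=-\psi(-x)$ for $x<0$. Then $\int\ell\,dG\le0$ for every $G\in\mathcal P$ with $\mathrm{ES}(G)\le0$.*

*Proof.* The hypotheses imply that $\ell$ grows at most linearly, so it is integrable. Let $z=\mathrm{VaR}(G)\le0$. If $z=0$, then (2.1) shows that $G$ has no mass on $(0,\infty)$, and the claim is clear.

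Otherwise let $y=-z$ and $\lambda=\psi(y)/y$. We check that $\ell\le\lambda g_z$.

- For $x\le z$, we have $\ell(x)\le-\psi(y)=\lambda g_z(x)$.
- For $z<x\le0$, we have $\ell(x)\le\lambda x\le\lambda g_z(x)$.
- For $x>0$, we have $g_z(x)=y\,c(x,y)$, so $\ell(x)\le c(x,y)\psi(y)=\lambda g_z(x)$.

Integration gives $\int\ell\,dG\le\lambda\,\mathrm{ES}(G)\le0$. ∎

**Proof of Theorem 1.** By translation we may take $e=0$ in Steps 1 to 3. If $p=0$, then $F$ is a mixture of point masses in $(-\infty,0]$, and statements 2 to 4 all hold. So let $p>0$ in those steps.

The function $b$ is nonincreasing and left-continuous. It is positive on $(0,m)$ and zero on $(m,\infty]$. Hence the $v_n$ increase, and by monotone convergence their limit $v$ solves (2.4). If $v(u)<\infty$, then $b(v(s))>0$ for almost all $s<u$. Since $v$ is nondecreasing and left-continuous, it follows that
$$v(u)<\infty\quad\text{implies}\quad v(u)\le m.\tag{A.1}$$
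Write $a_u=a(u)$ and $b_u=b(v(u))$. Where $v$ is finite, it is absolutely continuous and strictly increasing, with $v'(u)=c(a_u,b_u)$ almost everywhere.

*Step 1: statement 3 implies statement 2.* For $0<u<p$, the law proportional to $\delta_{a_u}+c(a_u,b_u)\,\delta_{-b_u}$ puts mass $\alpha b_u/(a_u+b_u)\le\alpha$ on $a_u$. Its ES is therefore zero. By (A.1) and the substitution $w=v(u)$,
$$F=\int_0^p\big[\delta_{a_u}+c(a_u,b_u)\,\delta_{-b_u}\big]\,du+\int_{v(p)}^{1-p}\delta_{F^{-1}(w)}\,dw .$$
The point masses in the last integral lie in $(-\infty,0]$. This is the required mixture.

*Step 2: statement 2 implies statement 4.* This is Fubini's theorem.

*Step 3: statement 4 implies statement 3.* Suppose that $v(p)=\infty$, and let $u^*=\sup\{u:v(u)<\infty\}$. By (A.1) and left-continuity, $v(u^*)\le m$. In particular $u^*<p$.

We claim that $v(u^*)=m$. If not, choose $m'\in(v(u^*),m)$. Since $a$ is integrable, there is $u'\in(u^*,p)$ with
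$$v(u^*)+\int_{u^*}^{u'}c\big(a(s),b(m')\big)\,ds\le m'.$$
Induction on $n$ gives $v_n(u')\le m'$ for all $n$. This contradicts the definition of $u^*$.

For $x>0$, define
$$\beta(x)=\sup\{b_u:\ 0<u<u^*,\ a_u\le x\}\in[0,\infty],\qquad \sup\emptyset=0 .$$
Both $a_u$ and $b_u$ are nonincreasing in $u$. So for every $u\in(0,u^*)$,
$$\beta(x)\le b_u\ \text{ for }x<a_u,\qquad \beta(x)\ge b_u\ \text{ for }x\ge a_u.\tag{A.2}$$
Fix $u_1\in(u^*,p)$ and let $a^*=a(u_1)>0$. Then $\beta=0$ on $(0,a^*)$. Put
$$\phi(x)=a^*\exp\left(\int_{a^*}^x\frac{ds}{s+(1-\alpha)\beta(s)}\right),\qquad \psi(y)=\sup_{x>0}\frac{\phi(x)}{c(x,y)}=\alpha y\,\sup_{x>0}\frac{\phi(x)}{x+(1-\alpha)y}.$$
The function $\phi$ is continuous and nondecreasing, and $0<\phi(x)\le x$. The function $\psi$ is nondecreasing, $\psi(y)/y$ is nonincreasing, and $\psi(y)\le\alpha y$. The two monotonicity properties make $\psi$ continuous. Thus $(\phi,\psi)$ satisfies Lemma 1. The associated function $\ell^*$ is continuous and nondecreasing, with $|\ell^*(x)|\le|x|$.

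For $u\in(0,u^*)$, the logarithmic derivative of $x\mapsto\phi(x)/(x+(1-\alpha)b_u)$ is
$$\frac1{x+(1-\alpha)\beta(x)}-\frac1{x+(1-\alpha)b_u}.$$
By (A.2), this is nonnegative for $x<a_u$ and nonpositive for $x>a_u$. The supremum defining $\psi(b_u)$ is therefore attained at $a_u$, so that $\psi(b_u)\,c(a_u,b_u)=\phi(a_u)$. Using $v(u^*)=m$ and substituting $w=v(u)$, we get
$$\int\ell^*\,dF=\int_0^p\phi(a_u)\,du-\int_0^m\psi(b(w))\,dw=\int_{u^*}^p\phi(a_u)\,du>0 .$$

It remains to truncate. For $M>0$, the pair $\big(\min(\phi,\kappa M)/M,\ \min(\psi,M)/M\big)$ also satisfies Lemma 1, because $c\ge\kappa$. Its associated function belongs to $\mathcal L$. By dominated convergence, that function has positive mean under $F$ for large $M$. So statement 4 fails.

*Step 4: statement 1 and the bounds.* Statement 2 implies statement 1 by definition. If statement 1 holds, then statement 2, and hence statement 4, holds at every $e'>e$. Letting $e'\downarrow e$ gives statement 4 at $e$.

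The trivial mixture shows $\underline{\mathrm{ES}}\le\mathrm{ES}$. A law with ES at most $e$ has mass at most $\alpha$ above $e$, and this property is preserved by mixing. So $\mathrm{VaR}\le\underline{\mathrm{ES}}$.

*Step 5: mixtures with ES exactly $e$.* If $F$ is such a mixture, then $e\ge\underline{\mathrm{ES}}(F)$ by definition and $e\le\mathrm{ES}(F)$ by concavity. For $e=\mathrm{ES}(F)$ the converse is trivial. So let $\underline{\mathrm{ES}}(F)\le e<\mathrm{ES}(F)$, and write $F=\int G_\omega\,d\omega$ with $\mathrm{ES}(G_\omega)\le e$.

By (2.2), there is a smallest $\lambda_\omega\in[0,1)$ such that $G_\omega'=(1-\lambda_\omega)G_\omega+\lambda_\omega F$ has ES equal to $e$. Concavity gives
$$\frac{\lambda_\omega}{1-\lambda_\omega}\le\frac{e-\mathrm{ES}(G_\omega)}{\mathrm{ES}(F)-e}\le\frac{e-\int x\,dG_\omega}{\mathrm{ES}(F)-e},$$
and the right side is integrable in $\omega$. Hence $C=\int(1-\lambda_\omega)^{-1}d\omega$ is finite, and
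$$\int\frac{G'_\omega}{1-\lambda_\omega}\,d\omega=F+(C-1)F=CF.$$
Dividing by $C$ gives the mixture.

The iterates $v_n$, their limit, and $\lambda_\omega$ are measurable in their arguments. The mixing measures in Steps 1 and 5 are therefore probability kernels in $(F,e)$. Every such kernel into a standard Borel space is a measurable function of $(F,e)$ and a uniform variable $\omega$. ∎

**Proof of Theorem 2.** Choose Borel versions of $F_t$ and of the conditional law $K_t$ of $(\hat e_{t+1},X_{t+1})$ given $(Z_0,\dots,Z_t,L_{t+1})$. On the null set of histories where the assumed inequalities fail or $F_t\notin\mathcal P$, redefine $F_t=\delta_{\hat e_t}$. Theorem 1 then gives measurable families $G_t(\omega)$, depending on the history, with
$$\int_0^1G_t(\omega)\,d\omega=F_t,\qquad \mathrm{ES}(G_t(\omega))\le\hat e_t.$$
We may take equality in the second relation whenever $\hat e_t\le\mathrm{ES}(F_t)$.

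For a fixed sequence $\boldsymbol\omega=(\omega_0,\omega_1,\dots)$, define a law $\mathbb Q^{\boldsymbol\omega}$ as follows. Draw $Z_0$ as under $\mathbb P$. Then, recursively, draw $L_{t+1}$ from $G_t(\omega_t)$ and the remaining coordinates from $K_t$.

Now let the $\omega_t$ be iid uniform. Since $\omega_t$ is independent of $(Z_0,\dots,Z_t)$, the conditional law of $L_{t+1}$ given $\mathcal F_t$ is $F_t$. Therefore
$$\mathbb P=\int\mathbb Q^{\boldsymbol\omega}\,d\boldsymbol\omega.\tag{A.3}$$
Given $\mathcal G_t=\sigma(Z_s,\omega_s:s\le t)$, the loss $L_{t+1}$ has law $G_t(\omega_t)$. This proves the first claim of (a) and the "if" part of (b). For the "only if" part, note that $F_t$ is almost surely a mixture of conditional laws given $\mathcal G_t$, each with ES equal to $\hat e_t$. Theorem 1 then applies.

It remains to bound the power. If $\hat e_t\le\mathrm{ES}(F_t)$ for all $t$ and all histories, then every $\mathbb Q^{\boldsymbol\omega}$ satisfies $\mathbb H_0^{=}$. So (A.3) gives $\mathbb E_{\mathbb P}[D]\le\gamma$.

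In general, fix $\varepsilon_t\in(0,1)$ with $\sum_t\varepsilon_t\le\varepsilon$. On histories with $\hat e_t>\mathrm{ES}(F_t)$, replace $F_t$ by $(1-\varepsilon_t)F_t+\varepsilon_t\delta_y$. Here $y\ge\mathrm{VaR}(F_t)$ is the smallest value that makes the ES equal to $\hat e_t$. It exists because this ES is continuous in $y$, is at most $\mathrm{ES}(F_t)$ at $y=\mathrm{VaR}(F_t)$ by (2.1), and tends to infinity with $y$.

The modified law falls under the previous case, and it is within $\varepsilon$ of $\mathbb P$ in total variation. Hence $\mathbb E_{\mathbb P}[D]\le\gamma+\varepsilon$ for every $\varepsilon>0$. ∎

**Proof of Theorem 3.** Under $\mathbb H_0$, the factor of $M^{i,r}$ indexed by $t$ is nonnegative and $\mathcal G_{t+h}$-measurable. Its conditional mean given $\mathcal G_t$ is at most one. So $M^{i,r}$ is a nonnegative supermartingale along the dates $T\equiv r\pmod h$, and it is constant in between. By Ville's inequality, it ever reaches $h2^i/\gamma$ with probability at most $\gamma2^{-i}/h$. Summing over $i$ and $r$ gives the level.

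Now let $\mathbb P(\hat e_k<\underline{\mathrm{ES}}(F_k))>0$. By Theorem 1 and the density and countability of $\mathcal D$, there is an $\ell\in\mathcal D$ such that $\mathbb E[\ell(L_{k+h}-\hat e_k)\mid\mathcal F_k]>0$ with positive probability. Approximating this event, we find a finite union $A$ of rational boxes such that
$$W:=\mathbf 1\{(Z_0,\dots,Z_k)\in A\}\,\ell(L_{k+h}-\hat e_k)$$
has positive mean.

We have $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. After halving $\ell$ sufficiently often, we may thus assume that $\rho:=\mathbb E\log(1+W)>0$. Let $i$ be the index of $(k,A,\ell)$. The ergodic theorem gives $T^{-1}\sum_r\log M_T^{i,r}\to\rho$ almost surely. Hence
$$\max_r\log M_T^{i,r}\ge(\rho-o(1))\,T/h .$$
It follows that $\tau<\infty$ and $\limsup_{\gamma\to0}\tau/\log(1/\gamma)\le h/\rho$ almost surely. ∎

**Proof of Proposition 1.** *Strict inequalities.* At the threshold $e_0=\underline{\mathrm{ES}}(F)$, (A.1) gives $\kappa p<v(p)\le1-p$. So $p<\alpha$, and $e_0>q:=\mathrm{VaR}(F)$.

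Next take a nondegenerate compact interval $I$ inside $\big(q+\alpha(\mathrm{ES}(F)-q),\ \mathrm{ES}(F)\big)$. The law $F$ conditioned on $I$ has ES below $\mathrm{ES}(F)$. On $I$ we have $g_q>\mathrm{ES}(F)$, so by (2.1) the same holds for $F$ conditioned on the complement of $I$. Hence $e_0<\mathrm{ES}(F)$.

*The finite mixture.* Let $0<\eta<e-e_0$, and write $F=\int G_\omega\,d\omega$ with $\mathrm{ES}(G_\omega)\le e_0$. Partition $(0,1)$ into countably many cells, on each of which $\mathrm{VaR}(G_\omega)$ varies by at most $\alpha\eta$. The map $z\mapsto g_z(x)$ is $1/\alpha$-Lipschitz. So by (2.1), the average of $G_\omega$ over each cell of positive measure has ES at most $e_0+\eta<e$.

Merge all but finitely many cells into one fixed cell of positive measure. Since $F$ has finite mean, (2.2) shows that its ES stays below $e$ if enough cells are kept. We obtain finitely many functions $k_i\ge0$ with $\sum_ik_i=1$, such that each law proportional to $k_if$ has ES below $e$.

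Convolve the $k_i$ with a Gaussian kernel. They remain a partition of unity and become smooth and Lipschitz. They converge almost everywhere as the bandwidth shrinks. By (2.2) and dominated convergence, the ES bounds persist for a small bandwidth.

Finally, apply Step 5 of the proof of Theorem 1 to this finite mixture. All $\lambda_i$ lie in $(0,1)$, and
$$\frac{f_i}{f}=(1-\lambda_i)\,\frac{k_i}{\int k_i\,dF}+\lambda_i$$
has the stated properties.

*Part (a).* Given all the data, draw signals $S_t$ independently, with $S_t=i$ having probability $\pi_if_i(U_{t+1})/f(U_{t+1})$. The pairs $(S_t,U_{t+1})$ are iid. Given $\mathcal F_t$ and the signals up to time $t$, the variable $U_{t+1}$ has density $f_{S_t}$, whose ES is $e$.

*Part (b).* Let $D$ depend on $L_0,\dots,L_T$. Attach iid labels $J_j\sim\pi$ to the intervals $[j/N,(j+1)/N)$, $j\in\mathbb Z$. For fixed labels, consider the Markov chain that moves from $x$ with density $f_{J_{\lfloor Nx\rfloor}}$.

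All its transition densities are at least $\lambda f$, where $\lambda=\min_i\lambda_i>0$. By Doeblin's theorem, it has a stationary version that is geometrically $\beta$-mixing, and this version satisfies $\mathbb H_0^{=}$. If we instead start the chain from $F$ at time $-n$, the law of $(L_0,\dots,L_T)$ changes by at most $(1-\lambda)^n$ in total variation.

Average this second chain over the labels. Until an interval is visited twice, each step uses a new label and is an independent draw from $\sum_i\pi_if_i=f$. So the averaged law is within $(n+T+1)^2\|f\|_\infty/N$ of the iid law. Let $N\to\infty$ and then $n\to\infty$. ∎

**Proof of Proposition 2.** Let $F$ be the standard normal law, $s=\mathrm{ES}(F)$, $q=\sqrt h\,\mathrm{VaR}(F)$, and $x^*=s(\sqrt h-\sqrt{h-1})$. Define the continuous function
$$k(x)=\mathbb E\,g_q(x+r_1+\dots+r_{h-1}),$$
which satisfies $\int k\,dF=s\sqrt h$. The variable $x^*+r_1+\dots+r_{h-1}$ has ES equal to $s\sqrt h$, but its VaR exceeds $q$. So $k(x^*)>s\sqrt h$ by (2.1).

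Choose a nondegenerate compact interval $I\subset(-\infty,x^*)$ on which $k>s\sqrt h$. Let $G_1$ be $F$ conditioned on $I$, and let $G_0=(F-\eta G_1)/(1-\eta)$ for small $\eta>0$. We show that every convolution $G_1^{*j}*G_0^{*(h-j)}$ has ES below $s\sqrt h$.

For $j=0$, the integral $\int g_q\,dG_0^{*h}$ equals $s\sqrt h$ at $\eta=0$. Its derivative there is $-h\big(\int k\,dG_1-s\sqrt h\big)<0$, so (2.1) gives the claim for small $\eta$.

For $j\ge1$, the ES is at most $j\max I+\mathrm{ES}(G_0^{*(h-j)})$. As $\eta\to0$, this bound tends to
$$j\max I+s\sqrt{h-j}<jx^*+s\sqrt{h-j}\le s\sqrt h,$$
where the last step uses the concavity of the square root.

Fix such an $\eta$, and let $e$ be the largest ES among these $h+1$ convolutions. Generate each daily loss from $G_1$ with probability $\eta$ and from $G_0$ otherwise, independently over time. Reveal the choice to the forecaster $h$ days in advance. The daily losses are iid with law $F$, and the forecaster's conditional law of $L_{t+h}$ is always one of the convolutions. ∎

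**Proof of Theorem 4.** *Part (a).* Let $e=\underline{\mathrm{ES}}(F)$ and $L\sim F$. Apply Lemma 1 with $\phi(x)=x$ and $\psi(y)=\alpha y$ to each component of the mixture in Theorem 1. This gives
$$\mathbb E(L-e)_+\le\alpha\,\mathbb E(e-L)_+.\tag{A.4}$$
Hence $e-\mu\ge\kappa\,\mathbb E(L-e)_+$. By (2.1),
$$\mathrm{ES}(F)\le e+\frac{\mathbb E(L-e)_+}{\alpha}\le e+\frac{e-\mu}{1-\alpha},$$
which is the first bound. If $L\ge0$, then (A.4) also gives
$$\mathrm{ES}(F)-e\le\frac1\alpha\left(\mathbb E(L-e)_+-\int_{1-\alpha}^1\big(e-F^{-1}(u)\big)_+du\right)\le\int_0^{1-\alpha}\big(e-F^{-1}(u)\big)_+du\le(1-\alpha)\,e .$$

For sharpness, take $F=\alpha\delta_1+(1-\alpha-\eta)\delta_0+\eta\delta_x$ with $x=\alpha(1-\alpha)/\eta$ and $\eta$ small. This is a mixture of $\delta_1$ and a law on $\{0,x\}$, both with ES equal to one. Also $\mathrm{VaR}(F)=1$, so $\underline{\mathrm{ES}}(F)=1$. Moreover $\mathrm{ES}(F)=2-\alpha-\eta/\alpha$ and $\mu=1-(1-\alpha)^2$. Both constants are approached as $\eta\to0$.

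*Part (b).* Fix $k>0$, let $e=k\,\mathrm{VaR}(F)$, and let $\alpha\to0$. Regular variation and Karamata's theorem (Bingham, Goldie and Teugels, 1987, Section 1.5) give, for each fixed $\theta>0$,
$$\frac p\alpha\to k^{-1/\xi},\qquad \frac1{\alpha e}\int_0^pa(u)\,du\to\frac{k^{-1/\xi}\,\xi}{1-\xi},\qquad \frac1{\alpha e}\int_0^{\theta\alpha}F^{-1}(1-u)\,du\to\frac{\theta^{1-\xi}}{k(1-\xi)}.$$
The last limit with $\theta=1$ shows that $\mathrm{ES}/\mathrm{VaR}\to1/(1-\xi)$. Put $\Lambda=k^{-1/\xi}/(1-\xi)$. Then $\Lambda<1$ exactly when $k>(1-\xi)^{-\xi}$.

Suppose that $\Lambda<1$, and fix a small $\eta>0$. For $w\le F(\eta e)$ we have $b(w)\ge(1-\eta)e$, and $F(\eta e)\to1$. Also
$$\int_0^pc\big(a(u),(1-\eta)e\big)\,du\to k^{-1/\xi}\Big(1+\frac{\xi}{(1-\xi)(1-\eta)}\Big)<1 .$$
For small $\alpha$, induction on $n$ gives $v_n(p)\le F(\eta e)$ for all $n$. So $\underline{\mathrm{ES}}(F)\le e$ by Theorem 1.

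Suppose that $\Lambda>1$, and fix $\eta,\theta>0$. For $w>F(-\eta e)$ we have $b(w)\le(1+\eta)e$, and $F(-\eta e)\to0$. Since $v(u)\ge\kappa u$, this bound applies to $b(v(u))$ for all $u>\theta\alpha$ once $\alpha$ is small. Therefore
$$\liminf_{\alpha\to0}v(p)\ge k^{-1/\xi}+\frac1{1+\eta}\left(\frac{k^{-1/\xi}\,\xi}{1-\xi}-\frac{\theta^{1-\xi}}{k(1-\xi)}\right).$$
As $\eta,\theta\to0$, the right side tends to $\Lambda>1$. By (A.1), $v(p)=\infty$ for small $\alpha$, so $\underline{\mathrm{ES}}(F)>e$.

The two cases show that $\underline{\mathrm{ES}}/\mathrm{VaR}\to(1-\xi)^{-\xi}$, and the second limit follows. ∎
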